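\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Matchings with prescribed differences]{A combinatorial approach to
matchings with prescribed differences in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite abelian group, we find the largest $m$ such that any $m$
nonzero elements, not necessarily distinct, are the differences of $m$
disjoint pairs. This settles a conjecture of Hollmann, Khathuria, Riet and
Skachek: it is true except for the $2$-groups that are neither cyclic nor
elementary abelian, where the conjectured value is too large by one. More
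generally, we show that $m$ Cayley graphs on an abelian group of order greater
than $2m$, each having a matching of size $m$, have a rainbow matching, apart
from one explicit family of exceptions.
\end{abstract}

\maketitle

\section{Introduction}
Disjoint pairs with prescribed differences occur in additive combinatorics,
graph labelling and coding theory; see
\cite{BGS,Hall,HKRS,KP,KS,Kovacs,PM}. We ask how many such pairs an arbitrary
finite abelian group is guaranteed to contain.

Let $G$ be an abelian group of order $n>2$. A \emph{list} is a sequence
$D=(d_1,\dots,d_m)$ of nonzero elements of $G$, with repetitions allowed. A
\emph{realization} of $D$ is a sequence of pairwise disjoint subsets of $G$ of
the form
$$\{x_1,x_1+d_1\},\ \dots,\ \{x_m,x_m+d_m\},$$
and $D$ is \emph{realizable} if it has one. Let $s(G)$ denote the largest $m$
such that every list of length $m$ is realizable.

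In 1952, using a chain of exchanges, Hall \cite{Hall} solved the bipartite
form of the problem, in which the two ends of a pair lie in two separate
copies of $G$. Using polynomials, Preissmann and Mischler \cite{PM} proved
that $2s(\Z_p)=p-1$ for an odd prime $p$. Karasev and Petrov \cite{KP}
extended this to $\Z_p^r$ when each difference may be chosen from a given
basis, and Kohen and Sadofschi Costa \cite{KS} treated lists of generators of
a cyclic group of even order.

In their work on batch codes, Hollmann, Khathuria, Riet and Skachek
\cite[Section 5]{HKRS} called a realization a \emph{special service}. They
conjectured that every list of length $m$ has one, provided that all of the
following hold:
\begin{equation}\label{eq:conj}
\begin{array}{ll}
2m\leq n-n/p, &\mbox{if $p$ is an odd prime dividing $n$,}\\
2m\leq n-2, &\mbox{if $G$ has a proper subgroup of even order,}\\
2m\leq n-4, &\mbox{if $G\cong\Z_2^r$ with $r\geq3$.}
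\end{array}
\end{equation}
They proved this for groups of prime order, and noted that a greedy choice
works in any group if $4m\leq n+3$. For $2$-groups, a theorem of Munh\'a
Correia, Pokrovskiy and Sudakov \cite{CPS} gives $2s(G)\geq n-O(n^{15/16})$.
Very recently, by finding the power of $2$ in a coefficient of a Pfaffian,
Zabokritskiy \cite{Z} proved the pairing conjecture of Balister, Gy\H{o}ri and
Schelp \cite{BGS}, which settles the case $G\cong\Z_2^r$.

We will prove that, for every $G$,
\begin{equation}\label{eq:main}
2s(G)=\left\{
\begin{array}{ll}
n-n/p, &\mbox{if $p$ is the smallest odd prime dividing $n$,}\\
n-2, &\mbox{if $G$ is a cyclic $2$-group or $G\cong\Z_2^2$,}\\
n-4, &\mbox{if $G$ is any other $2$-group.}
\end{array}\right.
\end{equation}
Thus the conjecture fails, by one pair, for the $2$-groups that are neither
cyclic nor elementary abelian, and holds for all other groups.

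Formula \eqref{eq:main} comes from a theorem on rainbow matchings. A
\emph{rainbow matching} of graphs $\Gamma_1,\dots,\Gamma_m$ on a common vertex
set consists of $m$ pairwise disjoint edges, the $i$th of which belongs to
$\Gamma_i$. A conjecture of Aharoni and Berger \cite{AB} says that there is one
if each $\Gamma_i$ has a matching of size $m+1$ and the union of the graphs is
bipartite. A conjecture of Gao, Ramadurai, Wanless and Wormald \cite{GRWW}
says that size $m+2$ suffices without bipartiteness. We prove both statements
for Cayley graphs on an abelian group. For these graphs size $m$ is already
enough when $2m<n$, except in one case which we describe exactly.

Our label map is modelled on the one in the study of the power of $2$ in the number of
involutions by D.~Kim and J.~S.~Kim \cite{KK}. They divide the ground set into
blocks of size two and replace each element by the label of its block. An
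involution then becomes a graph made of paths and cycles, and the involutions
with a given graph are described by independent binary choices. We take as
blocks the orbits of a reflection $x\mapsto c-x$, and we let $c$ vary.
Changing the choice along a path is essentially Hall's chain of exchanges. It
was observed in \cite[Section 4]{HKRS} that this chain can fail to add a new
pair to a realization. Our new point is that the differences which cannot be
added form, together with $0$, a subgroup.

In Section~\ref{sec:label} we study the label map, and in
Section~\ref{sec:subgroup} we obtain the subgroup. Differences of order $2$
are treated in Section~\ref{sec:two}, where we use the theorem of \cite{Z}.
This is the only result that we quote without proof. The theorem on rainbow
matchings is proved in Section~\ref{sec:rainbow}, and \eqref{eq:main} in
Section~\ref{sec:value}.

\section{The label map of a reflection}\label{sec:label}
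Let $M=(P_1,\dots,P_m)$ be a realization of a list $D$. An element of $G$ is
\emph{covered} if it lies in some $P_i$, and is a \emph{hole} of $M$
otherwise. So $M$ has $n-2m$ holes.

Fix $c\in G$ and write $\bar x=c-x$. We call the sets $\{x,\bar x\}$
\emph{blocks}. They have one or two elements and they partition $G$. The
\emph{label map} $f_c$ sends an element to its block. Let $f_c(M)$ be the
multigraph whose vertices are the blocks and whose $i$th edge joins $f_c(x)$
and $f_c(y)$, where $P_i=\{x,y\}$. The edges keep their numbers, and a loop
contributes two to the degree.

The degree of a block is the number of its covered elements. Hence every
component of $f_c(M)$ is a path, possibly a single vertex, or a cycle,
possibly of length one or two. To \emph{reflect} a component means to replace
$P_i=\{x,y\}$ by $\bar P_i=\{\bar x,\bar y\}$ for every edge $i$ of that
component.

\begin{example}
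Let $G=\Z_{10}$, $D=(1,2,4)$ and $M=(\{1,2\},\{3,5\},\{4,8\})$. The holes are
$0,6,7,9$, and no two of them differ by $5$. For $c=1$ the graph $f_c(M)$
consists of the two paths
$$\{0,1\}\mbox{ --- }\{2,9\}\qquad\mbox{and}\qquad
\{5,6\}\mbox{ --- }\{3,8\}\mbox{ --- }\{4,7\}.$$
Reflecting the first path gives $(\{9,0\},\{3,5\},\{4,8\})$, whose holes are
$1,2,6,7$. Now we can add the pair $\{1,6\}$, so $(1,2,4,5)$ is realizable.
\end{example}

The next lemma describes a fibre of the label map. It is the counterpart of
\cite[Corollary 3.1]{KK} when the differences are prescribed.

\begin{lem}\label{lem:fibre}
The realizations $M'$ of $D$ with $f_c(M')=f_c(M)$ are exactly the sequences
obtained from $M$ by reflecting some of the components. A hole $h$ of $M$ is
replaced by $\bar h$ if its block lies in a reflected component, and remains a
hole otherwise.
\end{lem}
\begin{proof}
Let $X$ be the union of the blocks in some set of components. The map which
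sends $x$ to $\bar x$ for $x\in X$ and fixes all other elements is a
permutation of $G$. Each $P_i$ is contained in $X$ or disjoint from $X$, so
its image is $\bar P_i$ or $P_i$. Since $\bar x-\bar y=y-x$, the images form a
realization of $D$. It has the same graph, and its holes are the images of the
holes of $M$.

Conversely, let $M'=(P_1',\dots,P_m')$ be a realization with the same graph,
and let $P_i=\{x,y\}$. If the $i$th edge is a loop, then $P_i'=P_i$. Otherwise
$P_i'$ is one of $P_i$, $\bar P_i$, $\{x,\bar y\}$ and $\{\bar x,y\}$. In the
last two cases $c-x-y=\pm(y-x)$, so $\bar y=y$ or $\bar x=x$. Thus $P_i'$ is
always $P_i$ or $\bar P_i$. If two edges meet in a block, then their pairs
cover its two elements, and reflecting only one of the pairs would cover an
element twice. So the choice is the same throughout each component.
\end{proof}

By choosing $c$, we can move a hole wherever we like, at the cost of
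disturbing one other hole.

\begin{cor}\label{cor:move}
Let $e$ be a hole of $M$ and let $w\in G$. Then $D$ has a realization $M'$
such that $w$ is a hole of $M'$, and at most one hole of $M$ other than $e$ is
covered in $M'$.
\end{cor}
\begin{proof}
If $w$ is a hole of $M$, take $M'=M$. Otherwise let $c=e+w$. The block
$\{e,w\}$ has degree one, so it is an end of a path in $f_c(M)$. The inner
vertices of this path have degree two and contain no hole. The other end has
degree one and contains at most one hole. Reflect the path and apply
Lemma~\ref{lem:fibre}.
\end{proof}

\section{The subgroup of forbidden differences}\label{sec:subgroup}
For a realizable list $D=(d_1,\dots,d_m)$, let
$$H(D)=\{0\}\cup\{d\ne0:\mbox{$(d_1,\dots,d_m,d)$ is not realizable}\}.$$
Thus $d\notin H(D)$ if and only if $d$ is the difference of two distinct holes
of some realization of $D$.

\begin{thm}\label{thm:subgroup}
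Let $D$ be a realizable list of length $m$ with $n-2m\geq3$. Then $H(D)$ is a
subgroup of $G$.
\end{thm}
\begin{proof}
Since $G$ is finite, it is enough to show that $H(D)$ is closed under
addition. Suppose that $x,y\in H(D)$ and $x+y\notin H(D)$. Then $x$ and $y$
are nonzero, and some realization $M$ of $D$ has distinct holes $a$ and
$b=a+x+y$. Let $e$ be a third hole of $M$ and let $w=a+x$.

By Corollary~\ref{cor:move}, there is a realization of $D$ in which $w$ and at
least one of $a$ and $b$ are holes. Since $w-a=x$ and $b-w=y$, we get
$x\notin H(D)$ or $y\notin H(D)$, a contradiction.
\end{proof}

The third hole is needed. For $G=\Z_4$ and $D=(2)$, we have $H(D)=\{0,1,3\}$.

Let $\gen S$ denote the subgroup generated by a set $S$.

\begin{cor}\label{cor:replace}
Let $2m<n$ and let $S_1,\dots,S_m\subseteq G\setminus\{0\}$. If there is a
realizable list $(d_1,\dots,d_m)$ with $d_i\in\gen{S_i}$ for all $i$, then
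there is one with $d_i\in S_i$ for all $i$.
\end{cor}
\begin{proof}
Let $D'$ be obtained by deleting $d_i$. It is realizable and
$n-2(m-1)\geq3$, so $H(D')$ is a subgroup. Since $d_i\in\gen{S_i}$ and
$d_i\notin H(D')$, some element of $S_i$ lies outside $H(D')$. Putting it in
place of $d_i$ gives a realizable list. We do this for $i=1,\dots,m$ in turn.
\end{proof}

In particular, to realize a list with $2m<n$ it suffices to realize nonzero
multiples of its terms. Every element of even order has a multiple of order
$2$, so we consider such differences next.

\section{Differences of order 2}\label{sec:two}
Let $E=\{x\in G:2x=0\}$. Then $E\cong\Z_2^r$ for some $r\geq0$, and $G$ is the
union of $t=n/2^r$ cosets of $E$. A pair whose difference has order $2$ lies
in a single coset.

The following theorem was conjectured in \cite{BGS}. A complete proof is also
given in \cite[Appendix A]{EZ}.

\begin{thm}[Zabokritskiy {\cite[Theorem 1.1]{Z}}]\label{thm:Z}
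Let $k\geq2$. Every list of $2^{k-1}$ nonzero elements of $\Z_2^k$ with sum
$0$ is realizable in $\Z_2^k$.
\end{thm}

We call a list $(d_1,\dots,d_m)$ in $G$ \emph{exceptional} if
\begin{itemize}
\item $n$ is divisible by $4$ and $2m=n-2$,
\item every $d_i$ has order $2$,
\item $d_1+\cdots+d_m=0$.
\end{itemize}
An exceptional list has odd length. So its terms are not all equal, and
$r\geq2$. The argument in the next lemma is used in \cite[Section 5]{HKRS} for
a particular list in $\Z_2^r$.

\begin{lem}\label{lem:exceptional}
An exceptional list is not realizable.
\end{lem}
\begin{proof}
Suppose that it has a realization. Every coset of $E$ contains an even number
of holes, so the two holes $a$ and $b$ lie in the same coset. After adding the
pair $\{a,b\}$, each coset $g+E$ is partitioned into pairs $\{g+u,g+v\}$ with
$u,v\in E$. Such a pair has difference $u+v$. So the differences in one coset
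add up to $\sum_{u\in E}u$, which is $0$ because $r\geq2$. Adding over all
cosets, we get $d_1+\cdots+d_m+(b-a)=0$. Thus $a=b$, a contradiction.
\end{proof}

To use Theorem~\ref{thm:Z} in $G$, we have to distribute a list among the
cosets of $E$.

\begin{lem}\label{lem:split}
Let $r\geq2$ and $j\geq2$. Every list of at least $j2^{r-1}-2$ nonzero
elements of $E$ has $j-2$ disjoint sublists, each of length $2^{r-1}$ and with
sum $0$.
\end{lem}
\begin{proof}
We use induction on $j$, the case $j=2$ being trivial. Let $j\geq3$ and pair
off equal terms for as long as possible. At most $2^r-1$ terms remain, so the
number of paired terms is at least
$$3\cdot2^{r-1}-2-(2^r-1)=2^{r-1}-1.$$
This number is even, so it is at least $2^{r-1}$. Any $2^{r-2}$ of the pairs
form a sublist of length $2^{r-1}$ with sum $0$. Remove this sublist and apply
the induction hypothesis.
\end{proof}

\begin{thm}\label{thm:two}
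Let $2m<n$ and let $D=(d_1,\dots,d_m)$ be a list in which $d_1,\dots,d_{m-1}$
have order $2$. If $D$ is not exceptional, then it is realizable.
\end{thm}
\begin{proof}
We may assume that $m\geq2$. Then $r\geq1$ and $m\leq n/2-1$. If $r=1$, take
the pair $\{0,d_m\}$. It avoids at least $n/2-2\geq m-1$ cosets of $E$, and
these cosets serve as the other pairs. So let $r\geq2$. Since a sublist of a
realizable list is realizable, we are free to append terms to $D$.

First suppose that $d_m\in E$. Let $\sigma=d_1+\cdots+d_m$ and $\ell=n/2-m$.
We claim that $\sigma$ is a sum of $\ell$ nonzero elements of $E$. If
$\ell=1$, then $\sigma\ne0$ because $D$ is not exceptional. If $\ell\geq2$,
choose $\ell-2$ of the elements arbitrarily, and write the remainder $\sigma'$
as $u+(\sigma'+u)$ with $u\in E\setminus\{0,\sigma'\}$. Appending these $\ell$
elements to $D$, we get a list of length $n/2=t2^{r-1}$ with sum $0$. If
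$t=1$, then Theorem~\ref{thm:Z} finishes the proof. If $t\geq2$, remove the
$t-2$ sublists given by Lemma~\ref{lem:split}. What is left is a list $R$ of
length $2^r$ with sum $0$. Let $R^*$ be the list in $E\times\Z_2$ with a term
$(d,0)$ for each term $d$ of $R$, and let $g$ be any element of
$G\setminus E$.

Now suppose that $d_m\notin E$, so that $t\geq2$. Append elements of order $2$
to $(d_1,\dots,d_{m-1})$ until its length is $n/2-2$, and remove the $t-2$
sublists given by Lemma~\ref{lem:split}. What is left is a list $R$ of length
$2^r-2$, with sum $\tau$ say. Let $R^*$ have a term $(d,0)$ for each term $d$
of $R$, and the two further terms $(0,1)$ and $(\tau,1)$. Let $g=d_m$.

In both cases $R^*$ is a list of $2^r$ nonzero elements of
$E\times\Z_2\cong\Z_2^{r+1}$ with sum $0$. By Theorem~\ref{thm:Z} it has a
realization. We carry this realization to $E\cup(g+E)$ by the bijection
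$$(u,0)\mapsto u,\qquad (u,1)\mapsto g+u.$$
The bijection need not be a homomorphism, but it takes a pair with difference
$(d,0)$ to a pair with difference $d$, and a pair with difference $(0,1)$ to a
pair with difference $g$. So we have realized $R$ in these two cosets,
together with $d_m$ in the second case. By Theorem~\ref{thm:Z} again, the
$t-2$ removed sublists can be realized in the other $t-2$ cosets, one in each.
\end{proof}

\section{Rainbow matchings in Cayley graphs}\label{sec:rainbow}
For $S\subseteq G\setminus\{0\}$, the \emph{Cayley graph} $\Gamma(S)$ has
vertex set $G$ and edges $\{x,x+d\}$ for $x\in G$ and $d\in S$. A rainbow
matching of $\Gamma(S_1),\dots,\Gamma(S_m)$ is the same thing as a realization
of some list with $d_i\in S_i$ for all $i$.

The components of $\Gamma(S)$ are the cosets of $\gen S$. If they have odd
size, then a matching misses a vertex in each of them. Hence, if $\Gamma(S)$
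has a matching of size $m$, then
\begin{equation}\label{eq:cond}
\mbox{$|\gen S|$ is even}\qquad\mbox{or}\qquad 2m\leq n-\frac{n}{|\gen S|}.
\end{equation}
We are ready for the main theorem.

\begin{thm}\label{thm:rainbow}
Let $2m<n$ and let $S_1,\dots,S_m$ be nonempty subsets of $G\setminus\{0\}$,
each satisfying \eqref{eq:cond}. Then $\Gamma(S_1),\dots,\Gamma(S_m)$ have no
rainbow matching if and only if $S_i=\{d_i\}$ for all $i$, where
$(d_1,\dots,d_m)$ is an exceptional list.
\end{thm}
\begin{proof}
One direction is Lemma~\ref{lem:exceptional}. For the other, assume that the
sets are not of the stated form, and let $K_i=\gen{S_i}$. By
Corollary~\ref{cor:replace}, it is enough to find a realizable list with
$d_i\in K_i$ for all $i$.

Renumber the sets so that $K_1,\dots,K_\ell$ have even order and
$K_{\ell+1},\dots,K_m$ have odd order. For each $i\leq\ell$ choose an element
$d_i\in K_i$ of order $2$.

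Suppose that $(d_1,\dots,d_\ell)$ is not exceptional. Then it is realizable by
Theorem~\ref{thm:two}, and we add the remaining pairs one at a time. Let
$i>\ell$. When $i-1$ pairs have been placed, the number of holes is
$$n-2(i-1)\geq n-2m+2>\frac n{|K_i|},$$
by \eqref{eq:cond}. So two holes lie in the same coset of $K_i$, and we take
them as the $i$th pair.

Suppose that $(d_1,\dots,d_\ell)$ is exceptional. Then $2\ell=n-2$, so
$\ell=m$. By our assumption some $K_i$, say $K_m$, has more than two elements.
Replace $d_m$ by an element $d_m'\in K_m\setminus\{0,d_m\}$. The sum of the
new list is $d_m'-d_m\ne0$, so it is not exceptional. Its first $m-1$ terms
have order $2$, and therefore it is realizable by Theorem~\ref{thm:two}.
\end{proof}

The theorem of Karasev and Petrov mentioned in the introduction is the case
where $G=\Z_p^r$ with $p$ odd, $2m=n-1$, and every $S_i$ is a basis. We also
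get the two conjectures on rainbow matchings for Cayley graphs on $G$.

\begin{cor}
Cayley graphs $\Gamma_1,\dots,\Gamma_m$ on $G$ have a rainbow matching in
each of the following cases:
\begin{enumerate}
\item every $\Gamma_i$ has a matching of size $m+2$;
\item every $\Gamma_i$ has a matching of size $m+1$, and the union of the
graphs is bipartite.
\end{enumerate}
\end{cor}
\begin{proof}
In both cases $2m<n$ and \eqref{eq:cond} holds, so we only have to exclude an
exceptional list $(d_1,\dots,d_m)$. In the first case $2m\leq n-4$. In the
second case the partial sums $0,d_1,d_1+d_2,\dots,d_1+\cdots+d_m$ of such a
list would form a closed walk of odd length in the union.
\end{proof}

Taking every $S_i$ to be a singleton gives the following.

\begin{cor}\label{cor:list}
Let $D$ be a list of length $m$ with $2m<n$. Suppose that $2m\leq n-n/q$
whenever $D$ has a term of odd order $q$. Then $D$ is realizable if and only
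if it is not exceptional.
\end{cor}

In a $2$-group there are no terms of odd order. So the corollary decides every
list with $2m<n$ in every abelian $2$-group.

\section{The value of $s(G)$}\label{sec:value}
If a list is not realizable, then neither is any longer list containing it. So
an upper bound for $s(G)$ needs only one bad list. The first two bad lists in
the proof below come from \cite{HKRS}.

\begin{thm}\label{thm:value}
Let $G$ be an abelian group of order $n>2$.
\begin{enumerate}
\item If $n$ is not a power of $2$ and $p$ is its smallest odd prime divisor,
then $2s(G)=n-n/p$.
\item If $G$ is a cyclic $2$-group or $G\cong\Z_2^2$, then $2s(G)=n-2$.
\item If $G$ is any other $2$-group, then $2s(G)=n-4$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $2m=n-n/p$. A nonzero element of odd order $q$ has $q\geq p$, so
$2m\leq n-n/q$. No list of length $m$ is exceptional, since $2m=n-2$ would give
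$n=2p$, which is not divisible by $4$. Thus $s(G)\geq m$ by
Corollary~\ref{cor:list}. On the other hand, let $d$ have order $p$. Disjoint
pairs with difference $d$ leave a hole in each of the $n/p$ cosets of
$\gen d$. So the list of $m+1$ copies of $d$ is not realizable.

(2) Let $2m=n-2$. An exceptional list has at least two distinct terms of order
$2$. This is impossible in a cyclic group, and also in $\Z_2^2$, where $m=1$.
Thus $s(G)\geq m$ by Corollary~\ref{cor:list}. Now let $z$ have order $2$ and
let $d\notin\{0,z\}$. Any $m$ disjoint pairs with difference $z$ leave two
holes with difference $z$. So the list of $m$ copies of $z$ and one copy of
$d$ is not realizable.

(3) No list with $2m=n-4$ is exceptional, so $2s(G)\geq n-4$ by
Corollary~\ref{cor:list}. Here $n\geq8$ and $G$ is not cyclic, so $G$ has two
distinct elements $u$ and $v$ of order $2$. The list consisting of $u$, $v$,
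$u+v$ and $n/2-4$ further copies of $u$ has length $n/2-1$ and sum $0$. It is
exceptional, and by Lemma~\ref{lem:exceptional} it is not realizable.
\end{proof}

Comparing Theorem~\ref{thm:value} with \eqref{eq:conj}, we obtain the answer
to the conjecture.

\begin{cor}
The conjecture of Hollmann, Khathuria, Riet and Skachek fails for $G$ if and
only if $G$ is a $2$-group which is neither cyclic nor elementary abelian. It
becomes true for all $G$ once the third condition in \eqref{eq:conj} is
imposed on every noncyclic $2$-group of order at least $8$.
\end{cor}

The smallest counterexample is the list of the three elements of order $2$ in
$\Z_4\times\Z_2$. Some values of $s(G)$ are given in Table~\ref{tab:s}.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
$G$ & $\Z_8$ & $\Z_4\times\Z_2$ & $\Z_2^3$ & $\Z_{10}$ & $\Z_{12}$ &
$\Z_{16}$ & $\Z_4^2$ & $\Z_{10}\times\Z_2$\\\hline
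largest $m$ in \eqref{eq:conj} & 3 & 3 & 2 & 4 & 4 & 7 & 7 & 8\\\hline
$s(G)$ & 3 & 2 & 2 & 4 & 4 & 7 & 6 & 8\\\hline
\end{tabular}
\medskip
\caption{The conjectured and the true values of $s(G)$.}\label{tab:s}
\end{table}

\begin{remark}
Since $2s(G)<n$, we did not need to classify the realizable lists with
$2m=n$, and Theorem~\ref{thm:subgroup} does not reach them. For $z$ of order
$2$, the blocks $\{x,x+z\}$ turn a realization of such a list into a union of
cycles. Walking around these cycles shows that $\pm d_1\pm\cdots\pm d_m=mz$ for
some choice of signs. By Theorem~\ref{thm:Z} this condition is sufficient in
$\Z_2^r$. We do not know whether it is sufficient in every abelian $2$-group.
\end{remark}

\end{document}
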